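\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cf}{cf}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\SSS}{\mathcal S}
\newcommand{\non}{\mathfrak{non}}

\begin{document}

\title[Coverings of small subsets by hyperplanes]{On coverings of small subsets of Banach spaces by countably many hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\l odkowski and Koszmider asked whether countably many hyperplanes of a nonseparable Banach space $X$ suffice to cover any given set of cardinality less than $\cf([\dens(X)]^\omega)$. We prove in ZFC that they do for sets of cardinality below $\omega_{\omega_1}$, provided $X$ is Asplund, is G\^ateaux smooth or, more generally, has a weak$^*$ fragmentable dual ball. For arbitrary Banach spaces and sets we show, relative to large cardinals, that the positive answer is consistent with $\cf([\omega_\omega]^\omega)>\omega_{\omega+1}$ together with arbitrarily large continuum.
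\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper Banach spaces are real, and a hyperplane is the kernel of a nonzero bounded linear functional. Other terminology is explained in Section \ref{terminology}. Given a nonseparable Banach space $X$, let $\non(X)$ be the least cardinality of a subset of $X$ which is not contained in a union of countably many hyperplanes. This cardinal was introduced by G\l odkowski and Koszmider, who proved in \cite[Theorem 2 and Section 3]{gk} that
\begin{equation}\label{bounds}
\dens(X)\leq\non(X)\leq\cf([\dens(X)]^\omega),
\end{equation}
and that the first inequality is strict when $\dens(X)$ has countable cofinality. They asked if the upper bound is always attained:

\begin{question}[{\cite[Question 5 (2)]{gk}}]\label{main-question}
Does {\sf ZFC} prove that $\non(X)=\cf([\dens(X)]^\omega)$ for every nonseparable Banach space $X$?
\end{question}

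The equality is obtained in \cite[Theorems 3, 7 and Section 5]{gk} in two situations. In the first one cardinal arithmetic leaves only one possible value. This happens for the densities $\omega_n$, and for all densities under {\sf GCH} or {\sf MM}. In the second one there are $\dens(X)$ nonzero functionals such that each vector is annihilated by all but countably many of them. A fundamental biorthogonal system provides such a family.

The simplest case left open concerns sets of cardinality $\omega_{\omega+1}$ in spaces of density $\omega_\omega$ or $\omega_{\omega+1}$, when $\cf([\omega_\omega]^\omega)>\omega_{\omega+1}$, as in Magidor's model \cite{magidor}. Our main result raises the lower bound in \eqref{bounds} for the standard classes of differentiability theory. It needs no assumption on the continuum function.

\begin{theorem}\label{main-smooth}
Let $X$ be a nonseparable Banach space satisfying one of the following conditions:
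\begin{enumerate}
\item $X$ is an Asplund space,
\item $X$ has an equivalent G\^ateaux smooth norm,
\item $B_{X^*}$ is fragmentable in the weak$^*$ topology,
\item $X$ embeds isomorphically into $C(K)$, where the compact space $K$ is fragmentable, perfectly normal or metrizably fibered.
\end{enumerate}
Then
$$\non(X)\geq\min\{\cf([\dens(X)]^\omega),\ \omega_{\omega_1}\}.$$
Moreover, if $\cf([\kappa]^\omega)\leq\kappa^{+\omega_1}$ for all infinite $\kappa\leq\dens(X)$, then
$$\non(X)=\cf([\dens(X)]^\omega).$$
\end{theorem}
\begin{proof}
By Proposition \ref{known-fragmentable} each of (1) and (2) implies (3). Condition (3) implies (4), as $X$ embeds into $C(B_{X^*})$. Now apply Lemma \ref{selectors}, Proposition \ref{non-selector} and \eqref{bounds}.
\end{proof}

For example, an Asplund or G\^ateaux smooth space of density $\omega_\omega$ satisfies $\non(X)=\cf([\omega_\omega]^\omega)$ unless $\cf([\omega_\omega]^\omega)>\omega_{\omega_1}$. Whether the latter inequality is consistent is a well-known open problem of pcf theory (see \cite{am}). Note that nonseparable Asplund spaces consistently need not have any uncountable biorthogonal system (see \cite{bk}).

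The proof does not use a family of functionals fixed in advance. We attach functionals to small subsets of the set to be covered, in such a way that they stabilize along increasing $\omega_1$-sequences of subsets. If no countable family of their kernels is a cover, then club guessing produces a sequence along which they do not stabilize.

Our second result concerns all Banach spaces. It shows that the equality may hold for all of them even though the interval in \eqref{bounds} is nontrivial and the continuum is large.

\begin{theorem}\label{main-cohen}
Assume that $\omega_\omega$ is a strong limit cardinal and that $\nu^\omega=\nu$ for every regular $\nu>2^{\omega_\omega}$. Then, after adding any number of Cohen reals, every nonseparable Banach space $X$ satisfies
$$\non(X)=\cf([\dens(X)]^\omega).$$
\end{theorem}

Relative to large cardinals, the hypothesis is consistent with $2^{\omega_\omega}=\omega_{\omega+k}$ for any given integer $k\geq2$ (\cite{gm}). In the extension all spaces of densities $\omega_\omega,\dots,\omega_{\omega+k}$ then have $\non(X)=\omega_{\omega+k}$.

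We do not settle Question \ref{main-question} in full. Theorem \ref{main-smooth} restricts the space and the distance between the cardinals involved, and Theorem \ref{main-cohen} restricts the model.

The paper is organized as follows. Section \ref{preliminaries} lists the known results which we use. Section \ref{compact} concerns compact spaces. Section \ref{smooth} completes the proof of Theorem \ref{main-smooth}, and Section \ref{arbitrary} proves Theorem \ref{main-cohen}. Section \ref{final} describes what remains open. Forcing is used only in Section \ref{arbitrary}.

\section{Preliminaries}\label{preliminaries}

\subsection{Notation and terminology}\label{terminology}

We write $\dens(X)$ for the density of $X$ in the norm topology. The dual ball $B_{X^*}$ always carries the weak$^*$ topology. The family of all countable subsets of $A$ is denoted by $[A]^\omega$, and $\cf([A]^\omega)$ is the least size of a subfamily cofinal under inclusion. If $\kappa=\omega_\alpha$, then $\kappa^{+\omega_1}=\omega_{\alpha+\omega_1}$. Increasing and decreasing sequences of sets need not be strictly monotone. A club is a closed unbounded set. Elementary submodels are taken in $H(\chi)$ for a sufficiently large regular $\chi$.

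Compact spaces are Hausdorff. A compact space $K$ is \emph{fragmentable} if there is a metric on $K$ such that every nonempty subset of $K$ has nonempty relatively open subsets of arbitrarily small diameter. It is \emph{metrizably fibered} if it has a continuous map onto a metrizable space all of whose fibers are metrizable. A sequence $(t_\xi)_{\xi<\mu}$ in $K$ is \emph{free} if for every $\eta<\mu$ the sets $\{t_\xi:\xi<\eta\}$ and $\{t_\xi:\xi\geq\eta\}$ have disjoint closures.

\subsection{Dual balls and compact spaces}

\begin{proposition}[\cite{np}, \cite{ribarska-smooth}]\label{known-fragmentable}
If a Banach space $X$ is Asplund or has an equivalent G\^ateaux smooth norm, then $B_{X^*}$ is fragmentable.
\end{proposition}

\begin{proposition}[\cite{js}]\label{known-free}
Let $\mu$ be an uncountable regular cardinal. A compact space which contains a free sequence of length $\mu$ contains a convergent free sequence of length $\mu$.
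\end{proposition}

\subsection{Two results of Shelah}

Both of the following come from \cite{shelah}; see also \cite[Theorems 2.17, 4.4 and 5.11]{am}.

\begin{proposition}\label{known-guessing}
There is a family $\G$ of $\omega_3$ subsets of $\omega_3$, each of order type $\omega_1$, such that every club in $\omega_3$ includes a member of $\G$.
\end{proposition}

\begin{proposition}\label{known-pcf}
Let $\kappa<\omega_{\omega_1}$ be an uncountable limit cardinal, and let $A$ be the set of all uncountable regular cardinals below $\kappa$. Then the cofinality of $\prod A$ in the pointwise order is $\cf([\kappa]^\omega)$.
\end{proposition}

\section{Selecting points and pairs of points in compact spaces}\label{compact}

\begin{definition}
A \emph{stable selector} on a compact space $K$ is a function $s$ which assigns a point $s(F)\in F$ to each nonempty closed $F\subseteq K$, so that for every decreasing sequence $(F_\xi)_{\xi<\omega_1}$ of nonempty closed sets the sequence $(s(F_\xi))_{\xi<\omega_1}$ is eventually constant.
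\end{definition}

The selector in item (1) below is the familiar one obtained from a sequence of well-ordered partitions; compare \cite{ribarska-internal} and \cite{gms}.

\begin{lemma}\label{selectors}
A compact space $K$ has a stable selector in each of the following cases:
\begin{enumerate}
\item $K$ is fragmentable,
\item $K$ is perfectly normal,
\item there is a continuous surjection $\phi:K\to L$ such that $L$ and all fibers of $\phi$ have stable selectors.
\end{enumerate}
In particular metrizably fibered compact spaces have stable selectors, and if $K$ has a stable selector, then so does $K^2$.
\end{lemma}
\begin{proof}
(1) Fix a fragmenting metric and $n\in\N$. By recursion choose open sets $V_\alpha$, until they cover $K$, so that $V_\alpha\setminus\bigcup_{\beta<\alpha}V_\beta$ is nonempty and has diameter at most $2^{-n}$. Put $\rho_n(t)=\min\{\alpha:t\in V_\alpha\}$. The sets $\{t:\rho_n(t)\geq\alpha\}$ are closed. So, by compactness, $\rho_n$ attains a maximum on every nonempty closed set. The points where it does so form a closed set of diameter at most $2^{-n}$.

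Given a nonempty closed $F$, put $F^0=F$ and let $F^{n+1}$ be the set where $\rho_n|F^n$ is maximal. Then $\bigcap_nF^n$ has exactly one point, which we call $s(F)$.

Let $(F_\xi)_{\xi<\omega_1}$ be decreasing. We find $\xi_n<\omega_1$ such that $(F^n_\xi)_{\xi\geq\xi_n}$ is decreasing, starting with $\xi_0=0$. Given $\xi_n$, the ordinals $\max\rho_n[F^n_\xi]$ do not increase for $\xi\geq\xi_n$. Hence they have a constant value $\alpha$ from some $\xi_{n+1}\geq\xi_n$ on. For $\xi\geq\xi_{n+1}$ we have $F^{n+1}_\xi=F^n_\xi\cap\rho_n^{-1}[\{\alpha\}]$, as required. For $\xi\geq\sup_n\xi_n$ the singletons $\bigcap_nF^n_\xi$ decrease, so they are all equal.

(2) The set $\bigcap_{\xi<\omega_1}F_\xi$ is a $G_\delta$, so by compactness it equals $F_\xi$ for all large $\xi$. Thus every selector is stable.

(3) Let $s_L$ and $s_t$ be stable selectors on $L$ and on $\phi^{-1}[\{t\}]$ respectively. Put $s(F)=s_t(F\cap\phi^{-1}[\{t\}])$, where $t=s_L(\phi[F])$. Along a decreasing $\omega_1$-sequence first $t$ becomes constant, and then $s(F)$ does.

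The last sentence follows from (2) and (3), using a projection in the case of $K^2$.
\end{proof}

The selector will be applied to the sets defined in the next lemma.

\begin{lemma}\label{pairs}
Let $K$ be compact, and let $x_\alpha\in C(K)$ for $\alpha<\kappa$ satisfy $\|x_\alpha-x_\beta\|>3$ whenever $\alpha\neq\beta$. For $A\subseteq C(K)$ put
\begin{align*}
R(\alpha,A)&=\{(u,v)\in K^2: |x_\alpha(u)-x_\alpha(v)|\geq1,\ y(u)=y(v)\text{ for all }y\in A\},\\
E(A)&=\{\alpha<\kappa:R(\alpha,A)=\emptyset\}.
\end{align*}
Then $|E(A)|\leq|A|+\omega$.
\end{lemma}
\begin{proof}
If $\alpha\in E(A)$, then by compactness there are a finite $B\subseteq A$ and $n\geq1$ such that for all $u,v\in K$
\begin{equation}\label{control}
\big(\forall y\in B\ \ |y(u)-y(v)|\leq1/n\big)\ \Longrightarrow\ |x_\alpha(u)-x_\alpha(v)|<1.
\end{equation}
It suffices to show that for fixed $B$ and $n$ only countably many $\alpha$ satisfy \eqref{control}.

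Choose a finite $T\subseteq K$ such that for every $u\in K$ there is $v\in T$ satisfying the premise of \eqref{control}. If $\alpha\neq\beta$ both satisfy \eqref{control}, then
$$3<\|x_\alpha-x_\beta\|\leq2+\max_{v\in T}|x_\alpha(v)-x_\beta(v)|.$$
So the restrictions $x_\alpha|T$ are at mutual distances greater than $1$ in the separable space $\R^T$.
\end{proof}

\section{Covering small subsets of smooth Banach spaces}\label{smooth}

We begin with a combinatorial lemma. Its proof adapts Shelah's method of recovering an elementary submodel from its characteristic function (see \cite[Section 5]{am}). The point is that the sets $S(m,d,j)$ below have two descriptions. One puts them in a small family which does not depend on $\Phi$. The other makes them available at stage $j$ of the construction.

\begin{lemma}\label{chains}
Let $\kappa\leq\lambda<\kappa^{+\omega_1}$ be uncountable cardinals with $\cf(\kappa)=\omega$. There is a family $\SSS$ of at most $\lambda$ subsets of $\lambda$, each of cardinality less than $\kappa$, with the following property. For every $\Phi:[\SSS]^\omega\to\lambda$ there are an increasing sequence $(S_\xi)_{\xi<\omega_1}$ in $\SSS$ and families $\CC_\xi\in[\SSS]^\omega$ such that
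$$S_\xi\in\CC_\xi\quad\text{and}\quad\Phi(\CC_\xi)\in S_{\xi+1}\qquad\text{for all }\xi<\omega_1.$$
\end{lemma}
\begin{proof}
Note that $\omega_3<\kappa$, and that the set $\Lambda$ of successor cardinals $\nu$ with $\kappa<\nu\leq\lambda$ is countable. Fix
\begin{itemize}
\item infinite cardinals $\kappa_m<\kappa$ for $m\in\N$, increasing to $\kappa$,
\item bijections $e_\beta:|\beta|\to\beta$ for $\beta<\lambda$,
\item strictly increasing continuous cofinal maps $c_\delta:\omega_3\to\delta$ for all $\delta<\lambda$ of cofinality $\omega_3$,
\item a family $\G$ as in Proposition \ref{known-guessing}.
\end{itemize}
For $A\subseteq\lambda$ let $\langle A\rangle$ be the closure of $A$ under the partial operation $(\beta,\eta)\mapsto e_\beta(\eta)$. Let $\SSS$ consist of all sets
$$\Big\langle\kappa_m\cup\bigcup_{\delta\in D}c_\delta[G\cap j]\Big\rangle,$$
where $m\in\N$, $G\in\G$, $j<\omega_3$, and $D\subseteq\lambda$ is a finite set of ordinals of cofinality $\omega_3$. There are at most $\lambda$ such sets, and each has cardinality less than $\kappa$.

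Let $\Phi$ be given. Take a continuous increasing chain $(M_j)_{j<\omega_3}$ of elementary submodels of cardinality $\kappa$ such that $(M_i)_{i\leq j}\in M_{j+1}$ for all $j$. We require that $\kappa\subseteq M_0$, and that $\kappa$, $\lambda$, $\Phi$ and the four objects listed above belong to $M_0$. Then also $\Lambda\subseteq M_0$ and $\G\subseteq M_0$. For $\nu\in\Lambda$ put
$$h_\nu(j)=\sup(M_j\cap\nu),\qquad\delta_\nu=\sup_{j<\omega_3}h_\nu(j).$$
Since $\nu>\kappa$ is regular, $h_\nu(j)\in M_{j+1}\cap\nu$ and $\delta_\nu<\nu$. The function $h_\nu$ is strictly increasing and continuous. Hence $\cf(\delta_\nu)=\omega_3$, and $h_\nu$ agrees with $c_{\delta_\nu}$ on a club. As $\Lambda$ is countable, there is $G\in\G$ such that $h_\nu|G=c_{\delta_\nu}|G$ for all $\nu\in\Lambda$.

For $m\in\N$, finite $d\subseteq\Lambda$ and $j\in G$ define
$$S(m,d,j)=\Big\langle\kappa_m\cup\bigcup_{\nu\in d}h_\nu[G\cap j]\Big\rangle.$$
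These sets increase with $j$, and they belong to $\SSS$ by the choice of $G$. The countable family
$$\CC(j)=\{S(m,d,j):m\in\N,\ d\subseteq\Lambda\text{ finite}\}$$
is definable from $(M_i)_{i\leq j}$ and parameters in $M_0$. Therefore $\CC(j)\in M_{j+1}$ and $\Phi(\CC(j))\in M_{j+1}$. Put $M=\bigcup_{j\in G}M_j$. Since $G$ has no largest element, $M_{j+1}\subseteq M$ for $j\in G$. We claim that
\begin{equation}\label{hull}
M\cap\lambda\subseteq\Big\langle\kappa\cup\bigcup_{\nu\in\Lambda}h_\nu[G]\Big\rangle.
\end{equation}

We argue by induction on $\gamma\in M\cap\lambda$, the case $\gamma<\kappa$ being clear. If $\gamma\geq\kappa$, then $\nu=|\gamma|^+\in\Lambda$. Choose $j\in G$ with $\gamma\in M_j$ and put $\beta=h_\nu(j)$. Then $\beta\in M$ and $\gamma<\beta<\nu$. So $\eta=e_\beta^{-1}(\gamma)$ belongs to $M$, and $\eta<|\beta|\leq\gamma$. The right-hand side of \eqref{hull} contains $\beta$ by definition and $\eta$ by the inductive hypothesis. Hence it contains $\gamma$, which proves \eqref{hull}.

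An element of $\langle A\rangle$ is generated by finitely many elements of $A$. So for each $j\in G$ we get $m_j$, $d_j$ and $k_j\in G$ with
$$\Phi(\CC(j))\in S(m_j,d_j,k_j).$$
Some pair $(m,d)$ equals $(m_j,d_j)$ for uncountably many $j\in G$. As $G$ has order type $\omega_1$, we can choose among these $j$ a strictly increasing sequence $(j_\xi)_{\xi<\omega_1}$ with $j_{\xi+1}\geq k_{j_\xi}$. Put $S_\xi=S(m,d,j_\xi)$ and $\CC_\xi=\CC(j_\xi)$.
\end{proof}

\begin{proposition}\label{non-selector}
Let $K$ be a compact space with a stable selector, and let $X$ be a nonseparable closed subspace of $C(K)$. Let $\lambda<\cf([\dens(X)]^\omega)$ be an infinite cardinal, and let $\kappa$ be the least cardinal with $\cf([\kappa]^\omega)>\lambda$. If $\lambda<\kappa^{+\omega_1}$, then $\non(X)>\lambda$.
\end{proposition}
\begin{proof}
Let $Y=\{y_\gamma:\gamma<\lambda\}\subseteq X$. We have $\omega<\kappa\leq\dens(X)$. If $\lambda<\kappa$, then $\overline{\lin}(Y)\neq X$ and $Y$ lies in one hyperplane. So assume that $\kappa\leq\lambda$. Then $\cf(\kappa)=\omega$. Indeed, otherwise $[\kappa]^\omega=\bigcup_{\alpha<\kappa}[\alpha]^\omega$ would have cofinality at most $\kappa\cdot\lambda=\lambda$. Let $\SSS$ be given by Lemma \ref{chains}.

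By recursion choose $x_\alpha\in X$ for $\alpha<\kappa$ at distance greater than $3$ from $\overline{\lin}\{x_\beta:\beta<\alpha\}$. We use the notation of Lemma \ref{pairs}, identifying $S\subseteq\lambda$ with $\{y_\gamma:\gamma\in S\}$.

For $S\in\SSS$ we have $|E(S)|<\kappa$. By the minimality of $\kappa$ there is a cofinal subfamily of $[E(S)]^\omega$ of size at most $\lambda$. The union of these subfamilies has size at most $\lambda$, so it is not cofinal in $[\kappa]^\omega$. Hence there is a countable $a\subseteq\kappa$ such that
\begin{equation}\label{escape}
a\not\subseteq E(S)\qquad\text{for every }S\in\SSS.
\end{equation}

By Lemma \ref{selectors} there is a stable selector $s$ on $K^2$. For $S\in\SSS$ and $\alpha\in a\setminus E(S)$ the set $R(\alpha,S)$ is closed and nonempty. Define $f_{\alpha,S}\in X^*$ by
$$f_{\alpha,S}(x)=x(u)-x(v),\qquad\text{where }(u,v)=s(R(\alpha,S)).$$
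Then $|f_{\alpha,S}(x_\alpha)|\geq1$, so $\ker(f_{\alpha,S})$ is a hyperplane of $X$. It contains $y_\gamma$ for all $\gamma\in S$.

Suppose that $Y$ cannot be covered by countably many hyperplanes. Then for every $\CC\in[\SSS]^\omega$ there is $\Phi(\CC)<\lambda$ such that
\begin{equation}\label{missed}
f_{\alpha,S}(y_{\Phi(\CC)})\neq0\qquad\text{for all }S\in\CC\text{ and }\alpha\in a\setminus E(S).
\end{equation}
Let $S_\xi$ and $\CC_\xi$ be given by Lemma \ref{chains} for this $\Phi$. As $a$ is countable, \eqref{escape} gives $\alpha\in a$ which lies outside $E(S_\xi)$ for uncountably many $\xi$. The sets $E(S_\xi)$ increase, so $\alpha$ lies outside all of them. Thus $(R(\alpha,S_\xi))_{\xi<\omega_1}$ is a decreasing sequence of nonempty closed sets.

By stability $f_{\alpha,S_\xi}=f_{\alpha,S_{\xi+1}}$ for some $\xi$. This functional vanishes at $y_{\Phi(\CC_\xi)}$, because $\Phi(\CC_\xi)\in S_{\xi+1}$. Since $S_\xi\in\CC_\xi$, this contradicts \eqref{missed}.
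\end{proof}

\section{Covering small subsets of arbitrary Banach spaces}\label{arbitrary}

Let $\mu$ be an uncountable regular cardinal. A \emph{null $\mu$-sequence} for $X$ is a sequence $(f_\xi)_{\xi<\mu}$ in $X^*\setminus\{0\}$ such that for each $x\in X$ we have $f_\xi(x)=0$ for all sufficiently large $\xi$. For $\mu=\omega_1$ such sequences, and their link with \cite{js}, appear in \cite[Section 4]{gk}.

\begin{lemma}\label{free-null}
If $B_{X^*}$ contains a free sequence of length $\mu$, then $X$ has a null $\mu$-sequence.
\end{lemma}
\begin{proof}
By Proposition \ref{known-free} there is an injective sequence $(g_\xi)_{\xi<\mu}$ in $B_{X^*}$ converging to some $g$. We may assume that $g$ is not one of its terms. A convergent $\mu$-sequence of reals is eventually constant, so $(g_\xi-g)_{\xi<\mu}$ is null.
\end{proof}

\begin{proposition}\label{null-non}
Let $\kappa<\omega_{\omega_1}$ be an uncountable limit cardinal. If $X$ has a null $\mu$-sequence for every uncountable regular $\mu<\kappa$, then $\non(X)\geq\cf([\kappa]^\omega)$.
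\end{proposition}
\begin{proof}
Let $A$ be the countable set of these cardinals $\mu$, and let $(f^\mu_\xi)_{\xi<\mu}$ be the null sequences. For $y\in X$ choose $h_y\in\prod A$ such that $f^\mu_\xi(y)=0$ whenever $\xi\geq h_y(\mu)$.

Let $Y\subseteq X$ and $|Y|<\cf([\kappa]^\omega)$. By Proposition \ref{known-pcf} there is $g\in\prod A$ such that for every $y\in Y$ we have $g(\mu)>h_y(\mu)$ for some $\mu\in A$. The kernels of $f^\mu_{g(\mu)}$ for $\mu\in A$ cover $Y$.
\end{proof}

The next proposition is modelled on the theorems that compact spaces with a small diagonal are metrizable under {\sf CH} and in Cohen extensions of models of {\sf CH} (\cite{js}, \cite{dow}). Let $\PP$ be the forcing of all finite partial functions from a set $I$ into $\{0,1\}$.

\begin{proposition}\label{cohen-null}
Let $\mu$ be an uncountable regular cardinal and $\sigma=2^\mu$ in the ground model. Then $\PP$ forces that every Banach space of density greater than $\sigma$ has a null $\mu$-sequence.
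\end{proposition}
\begin{proof}
Suppose that $p\in\PP$ forces that $\dot X$ is a counterexample. In the ground model choose by recursion increasing elementary submodels $M_j$ and names $\dot f_j$ for $j<\mu$, as follows. The model $M_j$ has cardinality $\sigma$, is closed under $\mu$-sequences, includes $\mu$, and contains $\PP$, $p$, $\dot X$ and all $\dot f_k$ with $k<j$. The condition $p$ forces that $\dot f_j$ is a norm one functional which vanishes on all elements of $\dot X$ having a name in $M_j$. Such a functional exists because the density is greater than $\sigma$.

The sequence $(\dot f_j)_{j<\mu}$ is forced not to be null. After rescaling a witness we get a name $\dot y$ such that $p$ forces that $\dot y\in\dot X$ and that $\dot f_j(\dot y)\geq1$ for unboundedly many $j$. Apply the $\Delta$-system lemma to conditions below $p$ forcing these inequalities, pass to a subsequence and renumber it. We obtain conditions $q\supseteq p$ and $q_j$ for $j<\mu$, all with pairwise disjoint domains, such that
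$$q\cup q_j\Vdash\dot f_j(\dot y)\geq1.$$

By recursion on $i<\mu$ we find in $M_i$ a name $\dot y_i$, a condition $q^i$ and a sequence of conditions $(q^i_j)_{j<i}$ such that
\begin{enumerate}
\item[(a)] $q^i\supseteq p$, and $q^i$ and the $q^i_j$ for $j<i$ have pairwise disjoint domains,
\item[(b)] $p\Vdash\dot y_i\in\dot X$, and $q^i\cup q^i_j\Vdash\dot f_j(\dot y_i)\geq1$ for $j<i$,
\item[(c)] $q^i_j\supseteq q_j|(I\cap M_i)$ for $j<i$,
\item[(d)] $q^i_j$ is compatible with $q^k_j$ whenever $j<k<i$.
\end{enumerate}
Suppose that this is done below $i$. For $j<k<i$ the domain of $q^k_j$ is included in $M_k$, so by (c) the conditions $q^k_j$ and $q_j$ are compatible. Hence $\dot y$, $q$ and $(q_j)_{j<i}$ satisfy (a)--(d) at stage $i$. The sequences $(\dot f_j)_{j<i}$, $(q_j|(I\cap M_i))_{j<i}$ and $(q^k_j)_{j<k<i}$ occurring in these requirements belong to $M_i$ by its closure. So elementarity gives a solution in $M_i$.

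Some condition forces that $q^i$ is in the generic filter for unboundedly many $i$. Otherwise the c.c.c.\ would give a bound $i_0<\mu$ forced by every condition, and $q^{i_0+1}$ would violate it. Let $G$ be a generic filter containing such a condition and work in the extension. Then $p\in G$. Choose a strictly increasing sequence $(i_\xi)_{\xi<\mu}$ with $q^{i_\xi}\in G$ and $i_\xi+\omega\leq i_{\xi+1}$. Let $z_\xi\in X$ be the interpretation of $\dot y_{i_\xi}$.

Fix $\xi<\mu$ and a finite $b\subseteq\mu\setminus(\xi+1)$. For $i_\xi\leq j<i_\xi+\omega$ put $r_j=\bigcup_{\eta\in b}q^{i_\eta}_j$. By (d) these are conditions, and their sequence is in the ground model. By (a) each element of $I$ belongs to the domains of at most $|b|$ of them. So every condition is compatible with some $r_j$, and by genericity some $r_j$ is in $G$. For this $j$ we have $f_j(z_\eta)\geq1$ for $\eta\in b$ by (b). Also $f_j(z_\eta)=0$ for $\eta\leq\xi$, since $\dot y_{i_\eta}\in M_j$.

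By compactness there are $g_\xi\in B_{X^*}$ such that $g_\xi(z_\eta)=0$ for all $\eta\leq\xi$ and $g_\xi(z_\eta)\geq1$ for all $\eta>\xi$. The vector $z_\eta$ separates the closures of $\{g_\xi:\xi<\eta\}$ and $\{g_\xi:\xi\geq\eta\}$, so $(g_\xi)_{\xi<\mu}$ is free. Lemma \ref{free-null} now contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-cohen}]
Let $\Theta=2^{\omega_\omega}$ in the ground model. There $\Theta=\omega_\omega^\omega=\mathfrak c\cdot\cf([\omega_\omega]^\omega)$ and $\mathfrak c<\omega_\omega$. It follows that $\cf([\delta]^\omega)=\Theta$ whenever $\omega_\omega\leq\delta\leq\Theta$. For $\delta>\Theta$ the hypothesis gives $\cf([\delta]^\omega)\leq\delta$ if $\cf(\delta)>\omega$, and $\cf([\delta]^\omega)\leq\delta^+$ otherwise. A c.c.c.\ forcing changes none of these cofinalities.

Let $X$ be a Banach space of uncountable density $\delta$ in the extension. If $\delta<\omega_\omega$ or $\delta>\Theta$, then \eqref{bounds} and the sentence containing it leave only one possible value of $\non(X)$. If $\omega_\omega\leq\delta\leq\Theta$, then by Proposition \ref{cohen-null} the space $X$ has a null $\omega_n$-sequence for every $n\geq1$. So $\non(X)\geq\Theta=\cf([\delta]^\omega)$ by Proposition \ref{null-non}, and \eqref{bounds} gives the equality.
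\end{proof}

\section{Final remarks}\label{final}

\subsection{Spaces without stable selectors}

Not every compact space has a stable selector. In $\{0,1\}^{\omega_1}$ one can fix the coordinates one at a time, each time disagreeing with the point just selected. So the proof of Theorem \ref{main-smooth} does not apply to all Banach spaces.

Still, Section \ref{arbitrary} restricts the possible counterexamples. Suppose that $\dens(X)\geq\omega_\omega$ and $\non(X)<\cf([\omega_\omega]^\omega)$. By Proposition \ref{null-non} there is $n\geq1$ such that $X$ has no null $\omega_n$-sequence. Then $B_{X^*}$ has no free sequence of length $\omega_n$. Moreover $\dens(X)\leq2^{\omega_n}$, by Proposition \ref{cohen-null} with $I=\emptyset$.

\begin{question}
Is it consistent that a Banach space $X$ of density $\omega_\omega$ satisfies $\non(X)=\omega_{\omega+1}<\cf([\omega_\omega]^\omega)$?
\end{question}

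\subsection{Uncountable intervals of cardinals}

The hypothesis $\lambda<\kappa^{+\omega_1}$ enters only through Lemma \ref{chains}, where it makes the set of pairs $(m,d)$ countable. We do not know if it can be removed from Proposition \ref{non-selector}.

\begin{question}
Does the equality in Theorem \ref{main-smooth} hold without the assumption that $\cf([\kappa]^\omega)\leq\kappa^{+\omega_1}$ for $\kappa\leq\dens(X)$?
\end{question}

\end{document}
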